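\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\Lay}{\mathcal{L}}
\newcommand{\up}[2]{\langle #1, #2 \rangle}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}

\begin{document}

\sloppy

\title{A tight bound on the complexity of computing the reliability of directed networks of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

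\maketitle

\begin{abstract}
This paper determines the time needed to compute the probability
that one vertex of a directed graph of treewidth $k$ remains reachable from another
when the arcs fail independently.
Earlier algorithms depend on $k$ as $2^{O(k^2)}$.
It is proved that time $F_k \cdot n^{O(1)}$ is sufficient, where
$F_k=\sum_{j=1}^k j! \stirling{k}{j} = \Theta\big(k!/(\ln 2)^k\big)$
is the number of ordered partitions of a $k$-element set.
The same bound holds for the influence spread
and for counting the stable models of a normal logic program.
Any improvement of $F_k$ by a superpolynomial factor
would imply that NEXP has no formulas of polynomial size,
and time $k^{(1-\epsilon)k} \cdot n^{O(1)}$ would refute the Strong Exponential Time Hypothesis.
Both bounds are derived from a basis of ordered tables for the reachability matrix,
of the kind used by Petrov and Okhotin for two-way finite automata.
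\end{abstract}

\section{Introduction}

One of the oldest counting problems on graphs is \emph{two-terminal reliability}:
each arc of a directed graph is kept independently with a given probability,
and one asks for the probability that the kept arcs contain a path from a source to a target.
Valiant~\cite{Valiant} proved this problem \#P-complete.
Summed over all targets, the same probability gives the \emph{influence spread}
of Kempe et al.~\cite{KempeKleinbergTardos},
and it is also the basic example of inference in probabilistic logic programs~\cite{ProbLog}.
On graphs of any fixed treewidth $k$, a linear number of arithmetic operations is enough,
by the general method of Arnborg et al.~\cite{ArnborgLagergrenSeese}.
What is left to determine is the dependence on $k$.

In an undirected graph, the part lying on one side of a separator
affects the rest only through a partition of the separator,
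and this leads to algorithms with the dependence $2^{O(k \log k)}$,
see Goharshady and Mohammadi~\cite{GoharshadyMohammadi}.
Bodlaender et al.~\cite{BodlaenderCyganKratschNederlof} discovered
that the tables in such algorithms can often be compressed to the rank of a certain matrix.
Later, Curticapean et al.~\cite{CurticapeanLindzeyNederlof} derived lower bounds from such ranks,
and Mannens and Nederlof~\cite{MannensNederlof} obtained a fine-grained classification
for the Tutte polynomial.

In a directed graph, a partition is replaced by a preorder,
and there are $2^{k^2/4+o(k^2)}$ preorders on $k$ points~\cite{KleitmanRothschild}.
Accordingly, the algorithm of Maehara et al.~\cite{MaeharaSuzukiIshihata}
and its recent improvement by Nakamura and Nishino~\cite{NakamuraNishino},
both stated for pathwidth $k$, have the dependence $2^{O(k^2)}$.
The situation is similar for normal logic programs, which generalize reachability.
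The existence of a stable model is decided in time $2^{O(k \log k)} n^{O(1)}$
by guessing the order in which the atoms are derived,
and Hecher~\cite{Hecher} showed that this is optimal under the Exponential Time Hypothesis.
This order is not unique, and so the method does not count the models.
General algorithms for counting them, and for evaluating probabilistic Datalog,
are doubly exponential in $k$~\cite{FichteHecherMorakWoltran,AmarilliBourhisMonetSenellart},
whereas better bounds depend on the cycles in the program as well~\cite{EiterHecherKiesel,HecherKiesel}.
As far as the author is aware, it has not been known for any of these counting problems
whether the dependence $2^{O(k \log k)}$ can be achieved.

The idea used to answer this question comes from automata theory.
Petrov and Okhotin~\cite{PetrovOkhotin} studied the matrix
whose rows and columns are two halves of a bipartite directed graph,
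and whose entries tell whether the halves together contain a path.
It has $2^{\Theta(k^2)}$ rows.
However, they showed that the rows of \emph{ordered tables},
in which the vertices are arranged in layers, form a basis, so that the rank is only $2^{\Theta(k \log k)}$.
An ordered table is isolated from the others
by inclusion--exclusion over the layers that some arc \emph{breaks through}.
They used this rank as a lower bound on the size of unambiguous automata.

In this paper, layers and breakthroughs are used as a system of coordinates for dynamic programming.
In these coordinates, a union of graphs becomes a pointwise product,
and the removal of a vertex becomes a short alternating sum.
This gives an algorithm with the running time $F_k \cdot n^{O(1)}$,
where $F_k$ is the number of ordered partitions of a $k$-element set, roughly $(0.53k)^k$.
It applies to reliability, to influence spread and to weighted counting of stable models.
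The function $F_k$ then turns out to be the right answer up to a polynomial factor.
Unconditionally, the reachability matrix of a $k$-vertex separator has rank exactly $4F_k-1$.
For arbitrary algorithms, the lower bound is conditional:
time $F_k \cdot k^{-\omega(1)} \cdot n^{O(1)}$ would imply
that NEXP is not contained in non-uniform $\mathrm{NC}^1$.
Lower bounds for problems of this order of complexity
usually determine only the order of the exponent~\cite{LokshtanovMarxSaurabh}.

Several other ingredients are known.
Alternating sums over chains go back to P.~Hall, see Rota~\cite{Rota},
and a formula for reliability as a sum over partitions of the entire vertex set
was given by Buzacott~\cite{Buzacott}.
The signs can be understood as Euler characteristics in the sense of Schanuel~\cite{Schanuel},
and the outline of the algorithm is that of bucket elimination~\cite{Dechter}.
The lower bound uses interpolation~\cite{Valiant}
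and quadratic penalties for Boolean gates~\cite{BorosHammer},
and it follows Abboud et al.~\cite{AbboudHansenWilliamsWilliams}
in relying on the satisfiability of formulas.

\section{Definitions}

Two kinds of input are considered, networks and logic programs.
For an integer $m$, the set $\{1, \ldots, m\}$ is denoted by $[m]$.

\begin{definition}
A \emph{network} is a finite directed graph, possibly with parallel arcs,
with two distinguished vertices $s \neq t$
and with a rational number $p_e \in [0,1]$ for each arc $e$.
Each arc $e$ is \emph{kept} with probability $p_e$, independently of the others.
The \emph{reliability} of the network is the probability
that the kept arcs contain a path from $s$ to $t$.
\end{definition}

\begin{definition}[Gelfond and Lifschitz~\cite{GelfondLifschitz}]
A \emph{normal program} over a finite set of atoms $V$ is a finite list of rules,
where each rule $r$ consists of
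\begin{itemize}
\item a head $h_r \in V$;
\item a positive body $B_r \subseteq V$;
\item a negative body $N_r \subseteq V$.
\end{itemize}
Let $R \subseteq V$.
A set $X \subseteq V$ is \emph{$R$-closed} if,
for every rule $r$ with $N_r \cap R=\emptyset$ and $B_r \subseteq X$, the head $h_r$ is in $X$.
The set $R$ is a \emph{stable model} if it is the least $R$-closed set.
\end{definition}

A least $R$-closed set always exists,
because $V$ is $R$-closed, and so is every intersection of $R$-closed sets.
If all negative bodies are empty, then there is exactly one stable model.

\begin{definition}
A \emph{weighted program} is a normal program
with a rational probability $p_r$ for each rule $r$
and with rational weights $a_v$, $b_v$ for each atom $v$.
Each rule $r$ is kept with probability $p_r$, independently of the others.
The \emph{value} of the program is
\begin{equation*}
	Z = \sum_{R \subseteq V} \Pr[R \text{ is a stable model of the kept rules}]
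	\prod_{v \in R} a_v \prod_{v \notin R} b_v.
\end{equation*}
\end{definition}

A \emph{tree decomposition} of a graph is a tree whose nodes are sets of vertices, called bags,
such that the bags containing any given vertex form a non-empty subtree,
and both ends of every arc lie in a common bag.
For a program, the bags are sets of atoms,
and all atoms of every rule must lie in a common bag.
The \emph{width} is the size of the largest bag minus one.
As usual, a decomposition is assumed to be supplied with the input.

The number of ordered partitions of a $k$-element set into non-empty blocks
is the Fubini number $F_k=\sum_{j=1}^k j! \stirling{k}{j}$,
where $\stirling{k}{j}$ is a Stirling number of the second kind.
A new element can be inserted into such a partition in at most $2k+1$ ways, and hence
\begin{equation}\label{fubini_step}
	F_{k+1} \leqslant (2k+1) F_k.
\end{equation}

\section{Upper bound}\label{upper_bound_section}

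\subsection{Layers and breakthroughs}

Consider how one could certify that a target is not reachable from a source.
It is enough to arrange the vertices in layers,
with the source in the first layer and the target in the last,
so that no arc leads to a higher layer.
A graph may have many such arrangements,
and therefore their probabilities cannot simply be added up.
The plan is to add them up with alternating signs,
so that all arrangements but one cancel out.

The following objects play the role of the ordered tables of Petrov and Okhotin~\cite{PetrovOkhotin}.
For a program, $s$ and $t$ are just two extra symbols.

\begin{definition}
Let $U$ be a finite set with $s, t \notin U$.
A \emph{layering} of $U$ is a surjective function $y \colon U \cup \{s,t\} \to [m]$,
for some $m \geqslant 2$, with $y(s)=1$ and $y(t)=m$.
The sets $y^{-1}(i)$ are its \emph{layers}, and their number is denoted by $|y|=m$.
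The set of all layerings of $U$ is denoted by $\Lay(U)$.
\end{definition}

For $K \subseteq U$, the \emph{restriction} $y|_K \in \Lay(K)$
is obtained by deleting the elements of $U \setminus K$,
discarding empty layers and renumbering the rest.
The empty set has a single layering, with two layers.

\begin{lemma}\label{counting_lemma}
If $|U|=k \geqslant 1$, then $|\Lay(U)|=4F_k-1$.
\end{lemma}
\begin{proof}
Deleting $s$ and $t$ from a layering leaves an ordered partition of $U$.
To reverse this, one chooses whether $s$ joins the first block or stands alone,
and whether $t$ joins the last block or stands alone.
All four choices are valid,
except that $s$ and $t$ cannot both join the only block of the one-block partition.
\end{proof}

Denote by $R(y)=\set{v \in U}{y(v)<y(t)}$ the set of elements below the last layer.

\begin{definition}
A rule $r$ \emph{breaks through} a layering $y \in \Lay(V)$
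if $N_r \cap R(y)=\emptyset$ and $y(h_r)>y(u)$ for all $u \in B_r \cup \{s\}$.
An arc $(u,v)$ of a network \emph{breaks through} a layering $y$ if $y(u)<y(v)$.
\end{definition}

The promised cancellation is established in the next lemma.

\begin{lemma}\label{cancellation_lemma}
Consider a normal program over $V$, and let $R \subseteq V$.
The sum of $(-1)^{|y|}$ over all layerings $y \in \Lay(V)$
which have $R(y)=R$ and which no rule breaks through
is equal to $1$ if $R$ is a stable model, and to $0$ otherwise.
\end{lemma}
\begin{proof}
For a layering $y$ with $|y|=m+1$, let $X_i=\set{v \in V}{y(v) \leqslant i}$, for $i \in [m]$.
This is a one-to-one correspondence between layerings with $R(y)=R$
and chains $X_1 \subsetneq \ldots \subsetneq X_m=R$ with $m \geqslant 1$,
where $X_1$ may be empty.

Let $r$ be a rule with $N_r \cap R=\emptyset$,
and let $j$ be the maximum of $y$ on $B_r \cup \{s\}$.
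Then $B_r \subseteq X_i$ and $h_r \notin X_i$ hold together
if and only if $j \leqslant i<y(h_r)$.
Such an index $i \in [m]$ exists if and only if $r$ breaks through $y$.
Therefore, the sum in question is the sum of $(-1)^{m+1}$
over all chains of $R$-closed sets that end with $R$.

If $R$ is not $R$-closed, then there are no such chains.
Otherwise, let $X \subseteq R$ be the least $R$-closed set.
If $X=R$, that is, if $R$ is a stable model,
then the only chain consists of $R$ alone, and the sum is $1$.
If $X \neq R$, then prepending $X$ maps the chains that do not contain $X$
bijectively onto those that do.
This changes the sign, and so the sum is $0$.
\end{proof}

The sum can now be averaged over the random choice of rules.
For a rule $r$, let $\omega_r(y)=1-p_r$ if $r$ breaks through $y$, and $\omega_r(y)=1$ otherwise.
For an atom $v$, let $\omega_v(y)=a_v$ if $v \in R(y)$, and $\omega_v(y)=b_v$ otherwise.

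\begin{lemma}\label{program_formula_lemma}
The value of a weighted program is
\begin{equation*}
	Z = \sum_{y \in \Lay(V)} (-1)^{|y|} \prod_{v \in V} \omega_v(y) \prod_{r} \omega_r(y).
\end{equation*}
\end{lemma}
\begin{proof}
For a fixed $y$, the probability that no kept rule breaks through $y$ is $\prod_r \omega_r(y)$.
Apply Lemma~\ref{cancellation_lemma} to the kept rules and take the expectation.
This shows that the probability of $R$ being a stable model
is the sum of $(-1)^{|y|} \prod_r \omega_r(y)$ over all $y$ with $R(y)=R$.
It remains to multiply by the weight of $R$ and to sum over $R$.
\end{proof}

For networks, the formula takes a simpler form,
which will be needed in Section~\ref{optimality_section}.

\begin{lemma}\label{network_formula_lemma}
In a network with the vertices $U \cup \{s,t\}$,
the probability that $t$ is not reachable from $s$ is
\begin{equation*}
	\sum_{y \in \Lay(U)} (-1)^{|y|} \prod_{e \text{ breaks through } y} (1-p_e).
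\end{equation*}
\end{lemma}
\begin{proof}
Arcs entering $s$ or leaving $t$ affect neither side of the equality, and may be removed.
Fix the set of kept arcs.
Turn each kept arc $(u,v)$ with $v \in U$
into a rule with the head $v$, the positive body $\{u\} \setminus \{s\}$ and an empty negative body.
This rule breaks through the same layerings as the arc.
The only stable model is the set $R_0$ of vertices in $U$ that are reachable from $s$.

An arc $(u,t)$ breaks through $y$ if and only if $u \in R(y) \cup \{s\}$.
Sum the equalities of Lemma~\ref{cancellation_lemma} over all sets $R$
with no kept arc from $R \cup \{s\}$ to $t$.
The result is that the sum of $(-1)^{|y|}$, over all $y$ that no kept arc breaks through,
is $1$ if $R_0$ is among these sets, and $0$ otherwise.
The former happens exactly if $t$ is not reachable.
Taking the expectation completes the proof.
\end{proof}

\subsection{Elimination of a vertex}

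Each factor in Lemma~\ref{program_formula_lemma} depends only
on the restriction of $y$ to the atoms of a single rule, or to a single atom.
The sign, on the other hand, depends on the entire layering.
So does the number of ways to insert a new vertex into it.
It turns out that these two global dependencies cancel each other.

\begin{definition}
Let $v \notin K$, and let $f$ be a function from $\Lay(K \cup \{v\})$ to a commutative ring.
The result of \emph{eliminating} $v$ from $f$ is the function $\widehat{f}$ on $\Lay(K)$ defined by
\begin{equation*}
	\widehat{f}(\pi) = \sum_{\substack{\pi' \in \Lay(K \cup \{v\}) \\ \pi'|_K=\pi}}
	(-1)^{|\pi'|-|\pi|} f(\pi').
\end{equation*}
\end{definition}

\begin{lemma}\label{elimination_lemma}
Let $K \subseteq U$ and $v \notin U$.
Then, for every function $f$ on $\Lay(K \cup \{v\})$ and for every function $g$ on $\Lay(U)$,
\begin{equation*}
	\sum_{y' \in \Lay(U \cup \{v\})} (-1)^{|y'|} f(y'|_{K \cup \{v\}}) \, g(y'|_U)
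	=
	\sum_{y \in \Lay(U)} (-1)^{|y|} \widehat{f}(y|_K) \, g(y).
\end{equation*}
\end{lemma}
\begin{proof}
Fix $y \in \Lay(U)$, let $\pi=y|_K$,
and fix $\pi' \in \Lay(K \cup \{v\})$ with $\pi'|_K=\pi$.
It is enough to prove that the sum of $(-1)^{|y'|-|y|}$,
over all $y'$ that restrict both to $y$ and to $\pi'$,
is equal to $(-1)^{|\pi'|-|\pi|}$.
Every such $y'$ is obtained from $y$ either by adding $v$ to one of the layers,
or by inserting a new layer $\{v\}$ between two consecutive layers.
There are two cases.

\begin{enumerate}
\item
In $\pi'$, the vertex $v$ shares a layer with some element of $K \cup \{s,t\}$.
Then $v$ must be added to the layer of $y$ that contains this element.
Thus $y'$ is unique, $|y'|=|y|$ and $|\pi'|=|\pi|$.

\item
In $\pi'$, the vertex $v$ forms a layer of its own, so that $|\pi'|=|\pi|+1$.
This layer is neither the first nor the last,
and hence it lies between two consecutive layers of $\pi$.
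These are contained in two layers of $y$.
Let $j \geqslant 0$ be the number of layers of $y$ strictly between them.
Then there are $j$ ways of adding $v$ to an existing layer,
and $j+1$ ways of inserting a new layer.
The sum is $j-(j+1)=-1$, whatever the value of $j$.
\qedhere
\end{enumerate}
\end{proof}

\subsection{The algorithm}

Eliminating the atoms one by one along a tree decomposition
yields the first main result.

\begin{theorem}\label{algorithm_theorem}
The value of a weighted program with $n$ atoms and $m$ rules,
given with a tree decomposition of width $k \geqslant 1$,
can be computed using $O\big((n+m) k F_k\big)$ additions, subtractions and multiplications.
The total running time is $F_k$ times a polynomial in the length of the input.
\end{theorem}
\begin{proof}
The algorithm maintains a set $U \subseteq V$, a tree whose bags are subsets of $U$,
and a list of functions $f_i$.
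Each $f_i$ is stored as a table of values on $\Lay(K_i)$, for some set $K_i \subseteq U$.
The following three conditions are preserved:
the bags containing any $v \in U$ form a non-empty subtree;
each $K_i$ is contained in some bag; and
\begin{equation*}
	Z = \sum_{y \in \Lay(U)} (-1)^{|y|} \prod_i f_i(y|_{K_i}).
\end{equation*}
Initially, $U=V$, the tree is the given decomposition,
and the functions are $\omega_v$ and $\omega_r$.
The equality holds by Lemma~\ref{program_formula_lemma}.

While $U$ is not empty, take a leaf of the tree, or its only node, and let $B$ be its bag.
If $B$ is contained in the neighbouring bag, then the leaf is deleted.
Otherwise, some atom $v \in B$ occurs in no other bag,
and so every set $K_i$ that contains $v$ is a subset of $B$.
Let $f$ be the product of all functions $f_i$ with $v \in K_i$, regarded as a function on $\Lay(B)$.
These functions are replaced with the single function $\widehat{f}$ on $\Lay(B \setminus \{v\})$,
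and $v$ is removed from $B$ and from $U$.
The equality is preserved by Lemma~\ref{elimination_lemma},
with $g$ defined as the product of all remaining functions.
Once $U$ is empty, there is a single layering left, with two layers,
and $Z$ is the product of the remaining constants.

Altogether, $2n+m$ functions ever appear in the list,
and each of them is used as a factor once.
Multiplying by one function, as well as eliminating one atom, takes $O(|\Lay(B)|)$ operations.
By Lemma~\ref{counting_lemma} and by~\eqref{fubini_step},
$|\Lay(B)| \leqslant 4F_{k+1} \leqslant 4(2k+1)F_k$.
This gives the stated number of operations.

Every entry of every table is a signed sum of at most $(2k+3)^n$ products,
and each product contains at most one value of each original function.
Hence all numbers have polynomial length.
Enumerating layerings and looking up their restrictions takes polynomial time per entry.
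\end{proof}

The problems listed in the introduction are special cases of this theorem.

\begin{corollary}\label{reliability_corollary}
Consider a directed graph with $n$ vertices and $m$ independently kept arcs,
given with a set of sources and with a tree decomposition of width $k \geqslant 1$.
Then each of the following can be computed using $O\big((n+m) k F_k\big)$ arithmetic operations:
\begin{enumerate}
\item the probability that all vertices in a given set $T$ are reachable from the sources;
\item the probabilities of being reachable, for all $n$ vertices at once,
and hence the expected number of reachable vertices, that is, the influence spread.
\end{enumerate}
\end{corollary}
\begin{proof}
Let the atoms be the vertices.
Each arc $(u,v)$ gives a rule with the head $v$ and the positive body $\{u\}$,
kept with the same probability as the arc.
Each source is the head of a rule with an empty body, kept with probability 1.
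There are no negative bodies, and the only stable model is the set of reachable vertices.

For the first part, set $b_v=0$ for $v \in T$, and set all other weights to 1.
For the second part, the probability that $v$ is reachable
is the partial derivative of $Z$ with respect to $a_v$, taken at the point where all weights are 1.
The algorithm computes $Z$ by a fixed sequence of arithmetic operations.
By the theorem of Baur and Strassen~\cite{BaurStrassen},
all first-order partial derivatives can then be computed
with a constant factor more operations.
\end{proof}

\begin{corollary}\label{stable_models_corollary}
The stable models of a normal program of length $n$,
given with a tree decomposition of width $k$,
can be counted in time $F_k \cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
Set all probabilities and all weights to 1.
\end{proof}

\subsection{Asymptotics of the upper bound}

The growth rate of the Fubini numbers is known~\cite{Barthelemy}:
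\begin{equation*}
	F_k \sim \frac{k!}{2 (\ln 2)^{k+1}}
	= \Theta\bigg( \sqrt{k} \Big( \frac{k}{e \ln 2} \Big)^k \bigg),
	\qquad \text{where } \frac{1}{e \ln 2} \approx 0.531.
\end{equation*}
The difference from $2^{O(k^2)}$ already matters for planar graphs.
They have tree decompositions of width $O(\sqrt{n})$,
which can be found in polynomial time~\cite{LiptonTarjan}.
For this width, a bound of the form $2^{O(k^2)}$ is exponential in $n$,
whereas Corollary~\ref{reliability_corollary} gives $2^{O(\sqrt{n} \log n)}$ operations.

\section{Optimality of the upper bound}\label{optimality_section}

The number $F_k$ is now shown to be inherent in the problem,
already in the case of two-terminal reliability.
This is done in two senses.
First, the tables used by the algorithm are linearly irredundant.
Second, a substantially faster algorithm of any kind
would speed up the exhaustive search for satisfying assignments.

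\begin{theorem}\label{reduction_theorem}
Assume that the reliability of every $n$-vertex network
without parallel arcs and with all probabilities equal to $\frac{1}{2}$,
given with a tree decomposition of width at most $k$,
can be computed in time $T(k) \cdot n^{O(1)}$.
Then the satisfying assignments of every Boolean formula with $N$ variables and of size $L \geqslant N$
can be counted in time $T(k_N) \cdot L^{O(1)}$,
for a number $k_N=\Theta(N/\log N)$ that satisfies $F_{k_N} \leqslant 2^N \cdot N^{O(1)}$.
\end{theorem}

\subsection{Rank of the matrix}

The unconditional statement comes first.
Let $U$ be a set of $k \geqslant 1$ vertices, thought of as a separator.
The two sides of the separator are represented
by two directed graphs on the vertices $U \cup \{s,t\}$.

\begin{definition}
The matrix $M^{(k)}$ has its rows and its columns
indexed by all directed graphs on $U \cup \{s,t\}$ without loops and parallel arcs.
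The entry $M^{(k)}_{G,H}$ is $1$ if $G \cup H$ has no path from $s$ to $t$, and $0$ otherwise.
\end{definition}

This is the counterpart, for vertex separators,
of the matrix studied by Petrov and Okhotin~\cite{PetrovOkhotin}.

\begin{theorem}\label{rank_theorem}
$\rank M^{(k)}=4F_k-1$.
\end{theorem}
\begin{proof}
Let $C$ be the matrix with rows indexed by layerings and with columns indexed by graphs,
where $C_{y,G}=1$ if no arc of $G$ breaks through $y$, and $C_{y,G}=0$ otherwise.
Let $\Delta$ be the diagonal matrix with the entries $(-1)^{|y|}$.
Lemma~\ref{network_formula_lemma}, applied to $G \cup H$ with all probabilities equal to 1,
states that $M^{(k)}=C^{\mathsf{T}} \Delta C$.

For a layering $y$, let $G_y$ consist of all arcs that do not break through $y$.
Distinct layerings give distinct graphs,
and $C_{y,G_z}=1$ if and only if $G_z \subseteq G_y$.
If the layerings are ordered by the number of arcs in $G_y$,
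then the columns $G_z$ form a triangular submatrix with ones on the diagonal.
Hence the rows of $C$ are linearly independent.
Then $\Delta C$ is surjective and $C^{\mathsf{T}}$ is injective,
so that the rank of their product is $|\Lay(U)|$.
By Lemma~\ref{counting_lemma}, this is $4F_k-1$.
\end{proof}

Consequently, if an algorithm represents each side of a separator by a vector
and obtains the answer as a bilinear function of the two vectors,
then these vectors must have at least $4F_k-1$ entries.

\subsection{Simulation of formulas by networks}

Lemma~\ref{network_formula_lemma} expresses reliability as a sum over layerings
with weights of a special form.
The goal is to show that these weights can express any property of an ordered partition
that is defined by a small formula.

\begin{definition}
A \emph{comparison formula} over $u_1, \ldots, u_k$ is a binary tree $\Phi$,
in which every leaf is labelled with a comparison $u_i<u_j$, with $i \neq j$,
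and every internal node is a NAND gate.
It is evaluated on an ordered partition $\pi$ of $\{u_1, \ldots, u_k\}$,
with $u_i<u_j$ true if the block of $u_i$ strictly precedes the block of $u_j$.
Its \emph{signed count} is
\begin{equation*}
	\sigma(\Phi)=\sum_{\pi} (-1)^{|\pi|} \Phi(\pi),
\end{equation*}
where $|\pi|$ is the number of blocks, and $\Phi(\pi) \in \{0,1\}$.
\end{definition}

The simulation needs weights that are not probabilities,
and for that reason they are treated as variables.
Let $D$ be a directed graph on the vertices $U \cup \{s,t\}$, possibly with parallel arcs,
whose arcs are divided into five classes.
Denote by $\alpha_c(y)$ the number of arcs of class $c$ that break through $y$, and define
\begin{equation*}
	P_D(x_1, \ldots, x_5)=\sum_{y \in \Lay(U)} (-1)^{|y|} \prod_{c=1}^5 x_c^{\alpha_c(y)}.
\end{equation*}

\begin{lemma}\label{simulation_lemma}
Given a comparison formula $\Phi$ over $u_1, \ldots, u_k$ with $\ell$ nodes,
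one can construct in polynomial time a graph $D$ with five classes of arcs,
its tree decomposition of width at most $k+4$, and an integer $E_0$,
such that $\sigma(\Phi)$ is the coefficient of $x_1^{2k} x_2^{\ell} x^{-E_0}$
in $P_D(x_1, x_2, 0, x, x^{-1})$.
\end{lemma}
\begin{proof}
Besides $s$ and $t$, the graph has the vertices $u_1, \ldots, u_k$,
a vertex $z_g$ for each node $g$ of $\Phi$, and a vertex $w_g$ for each leaf $g$.
The first three classes consist of the following arcs.
\begin{itemize}
\item Class 1: the arcs $(s,u_i)$ and $(u_i,t)$, for each $i$.
\item Class 2: the arcs $(s,z_g)$ and $(z_g,t)$, for each node $g$.
\item Class 3: the arcs $(z_g,w_g)$ and $(u_i,w_g)$, for each leaf $g$ labelled with $u_i<u_j$.
\end{itemize}
The other two classes implement a penalty for evaluating the formula incorrectly.
For a layering $y$, let $\up{u}{v}$ be $1$ if $y(u)<y(v)$, and $0$ otherwise.
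For a leaf $g$ labelled with $u_i<u_j$, define
\begin{equation*}
	E_g = 2+\up{u_i}{u_j}-\up{s}{z_g}-2\up{w_g}{u_j}.
\end{equation*}
For a gate $g$ with the children $h$ and $h'$, define
\begin{equation*}
	E_g = 3+\up{s}{z_{h'}}-\up{z_h}{z_{h'}}-3\up{s}{z_g}-2\up{z_g}{z_h}-2\up{z_g}{z_{h'}}.
\end{equation*}
Let $o$ be the root of $\Phi$, and let $E=1-\up{s}{z_o}+\sum_g E_g$.
For every term $\gamma \up{u}{v}$ in this sum,
the graph receives $|\gamma|$ arcs $(u,v)$,
of class 4 if $\gamma>0$ and of class 5 if $\gamma<0$.
Let $E_0$ be the sum of the constant terms.
Then $\alpha_4(y)-\alpha_5(y)=E-E_0$.

The tree decomposition has the same shape as $\Phi$.
The bag of a gate $g$ contains $z_g$, $z_h$ and $z_{h'}$,
and the bag of a leaf $g$ contains $z_g$ and $w_g$.
In addition, every bag contains $s$, $t$ and $u_1, \ldots, u_k$.
Thus the width is at most $k+4$.

The coefficient is calculated in three steps.
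The first claim is that $w_g$ behaves as the minimum of $z_g$ and $u_i$.

\begin{claim}\label{minimum_claim}
The Laurent polynomial $P_D(x_1, x_2, 0, x, x^{-1})$
is the sum of $(-1)^{|y|} x_1^{\alpha_1(y)} x_2^{\alpha_2(y)} x^{E-E_0}$
over all layerings $y$ of the vertices $u_i$ and $z_g$ only,
where, for each leaf $g$ labelled with $u_i<u_j$,
the value $y(w_g)$ is understood as $\min(y(z_g), y(u_i))$.
\end{claim}
\begin{proof}
The vertices $w_g$ are eliminated one by one using Lemma~\ref{elimination_lemma},
with $K=\{z_g, u_i, u_j\}$.
The only arcs incident to $w_g$ are two arcs of class 3 and two arcs $(w_g,u_j)$ of class 5.
The product $f$ of their weights is $0$ if $w_g$ is above $z_g$ or above $u_i$,
and it is $x^{-2\up{w_g}{u_j}}$ otherwise.

Let $\pi \in \Lay(K)$, and let $\mu=\min(\pi(z_g), \pi(u_i))$.
A non-zero term of $\widehat{f}(\pi)$ either adds $w_g$ to a layer $p \leqslant \mu$, with a plus sign,
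or inserts it between the layers $p$ and $p+1$, for some $p<\mu$, with a minus sign.
In both cases, $w_g$ is below $u_j$ if and only if $p<\pi(u_j)$.
Hence the two terms for each $p<\mu$ cancel out,
and the only term left is the one that adds $w_g$ to the layer $\mu$.
\end{proof}

The second claim describes the layerings selected by the powers of $x_1$ and $x_2$.

\begin{claim}\label{boolean_claim}
A layering $y$ has $\alpha_1(y)=2k$ and $\alpha_2(y)=\ell$ if and only if
no vertex $u_i$ is in the first or in the last layer,
whereas every vertex $z_g$ is in one of these two layers.
\end{claim}
\begin{proof}
For any vertex $v$, exactly one of the arcs $(s,v)$ and $(v,t)$ breaks through $y$
if $v$ is in the first or in the last layer, and both of them do otherwise.
Thus, $2k$ is the largest possible value of $\alpha_1$,
and $\ell$ is the least possible value of $\alpha_2$,
and they are attained exactly under the stated conditions.
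\end{proof}

Such a layering is specified by an arbitrary ordered partition $\pi$ of $\{u_1, \ldots, u_k\}$
and by arbitrary bits $\zeta_g=\up{s}{z_g}$.
It has $|\pi|+2$ layers, and $\up{z_g}{z_h}=(1-\zeta_g)\zeta_h$ for all nodes $g$ and $h$.

\begin{claim}\label{penalty_claim}
For such a layering, $E=0$ if and only if
every bit $\zeta_g$ is the value of the node $g$ on $\pi$, and $\Phi(\pi)=1$.
\end{claim}
\begin{proof}
Let $g$ be a leaf labelled with $u_i<u_j$, and let $c=\up{u_i}{u_j}$.
If $\zeta_g=0$, then $w_g$ is in the first layer and $u_j$ is not,
so that $\up{w_g}{u_j}=1$ and $E_g=c$.
If $\zeta_g=1$, then $w_g$ is in the layer of $u_i$,
so that $\up{w_g}{u_j}=c$ and $E_g=1-c$.
Thus, $E_g \geqslant 0$, with equality if and only if $\zeta_g=c$.

Let $g$ be a gate with the children $h$ and $h'$.
If $\zeta_g=1$, then $E_g=\zeta_h \zeta_{h'}$.
If $\zeta_g=0$, then $E_g=3+\zeta_h \zeta_{h'}-2\zeta_h-2\zeta_{h'}$,
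which equals 3, 1 or 0, according to whether none, one or both of $\zeta_h$, $\zeta_{h'}$ are 1.
Again, $E_g \geqslant 0$, with equality if and only if $\zeta_g=1-\zeta_h \zeta_{h'}$.

The remaining summand is $1-\zeta_o \geqslant 0$.
Therefore, $E=0$ if and only if all summands are zero.
\end{proof}

By Claims~\ref{minimum_claim}--\ref{penalty_claim},
the coefficient of $x_1^{2k} x_2^{\ell} x^{-E_0}$
contains exactly one term $(-1)^{|\pi|+2}$ for each $\pi$ with $\Phi(\pi)=1$, and no other terms.
This completes the proof of Lemma~\ref{simulation_lemma}.
\end{proof}

The variables can now be traded for arcs of probability $\frac{1}{2}$.

\begin{lemma}\label{interpolation_lemma}
Under the assumption of Theorem~\ref{reduction_theorem},
the signed count of a comparison formula over $u_1, \ldots, u_k$ with $\ell$ nodes
can be computed in time $T(k+4) \cdot (k+\ell)^{O(1)}$.
\end{lemma}
\begin{proof}
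Let $D$ be the graph from Lemma~\ref{simulation_lemma}, and let $d$ be the number of its arcs.
For each $(j_1, \ldots, j_5) \in [d+1]^5$, construct a network
by replacing every arc of class $c$ with $j_c$ directed paths of length two,
each through a new vertex.
All arcs of this network have probability $\frac{1}{2}$, and none of them are parallel.
Each new vertex is put in a new bag together with its two neighbours,
so that the width remains at most $k+4$.

The $j_c$ paths that replace an arc all fail with probability $(3/4)^{j_c}$,
independently for different arcs.
By Lemma~\ref{network_formula_lemma} applied to $D$, the reliability of the network is
\begin{equation*}
	1-P_D\big((3/4)^{j_1}, \ldots, (3/4)^{j_5}\big).
\end{equation*}
The polynomial $P_D$ has degree at most $d$ in each variable.
Hence all its coefficients are recovered from these $(d+1)^5$ values
by interpolation in polynomial time.
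Then $\sigma(\Phi)$ is found by Lemma~\ref{simulation_lemma}.
\end{proof}

\subsection{Encoding of assignments}

It remains to encode truth assignments by ordered partitions, with almost no waste.
Only partitions with a fixed number of blocks are used, so that all signs are the same.

\begin{lemma}\label{encoding_lemma}
Let $\phi$ be a Boolean formula with $N$ variables,
and let $k \geqslant 2$ and $b$ satisfy $b! \stirling{k}{b} \geqslant 2^N$.
Then a comparison formula $\Phi$ over $u_1, \ldots, u_k$,
such that $(-1)^b \sigma(\Phi)$ is the number of satisfying assignments of $\phi$,
can be constructed in time polynomial in $k$ and in the size of $\phi$.
\end{lemma}
\begin{proof}
For an ordered partition $\pi$, let $\pi_i$ be the number of the block that contains $u_i$.
Partitions with $b$ blocks correspond to sequences $\pi_1 \ldots \pi_k$ over $[b]$
in which every value occurs.
Let $\rho(\pi)$ be the position of such a sequence in their lexicographic order, counted from 0.
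The formula $\Phi$ shall state that $|\pi|=b$, that $\rho(\pi)<2^N$,
and that the $N$ binary digits of $\rho(\pi)$ satisfy $\phi$.
Every satisfying assignment then contributes $(-1)^b$ to $\sigma(\Phi)$ exactly once.

It has to be checked that $|\pi|$ and the digits of $\rho(\pi)$ have small formulas.
Call an index $j$ a \emph{representative} if no $u_{j'}$ with $j'<j$ is in the block of $u_j$.
This is a Boolean combination of comparisons.
Then $|\pi|$ is the number of representatives,
and $\pi_i-1$ is the number of representatives $j$ with $u_j<u_i$.
Next, let $\gamma(j,d)$ be the number of sequences of length $j$ over $[b]$
that contain each of $d$ prescribed values.
These numbers have $O(k \log k)$ digits,
and they are computed in advance by the recurrence
$\gamma(j,d)=d\,\gamma(j-1,d-1)+(b-d)\,\gamma(j-1,d)$,
with $\gamma(0,0)=1$ and $\gamma(0,d)=0$ for $d>0$.
Classifying the smaller sequences by the first position in which they differ from $\pi$ gives
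\begin{equation*}
	\rho(\pi)=\sum_{i=1}^k \sum_{c=1}^{\pi_i-1}
	\gamma\big(k-i, \; b-|\{\pi_1, \ldots, \pi_{i-1}, c\}|\big).
\end{equation*}

Thus, $|\pi|$ and $\rho(\pi)$ are obtained from the comparisons in a bounded number of stages.
Each stage performs conjunctions and disjunctions of polynomially many bits,
selections from a precomputed table of polynomial size,
or additions of polynomially many numbers of polynomial length.
All these operations have explicit circuits of fan-in two and of depth $O(\log k)$,
see Wegener~\cite[Ch.~3]{Wegener}.
Unfolding the resulting circuits gives formulas of size $k^{O(1)}$,
and these are substituted for the variables of $\phi$.
Rewriting the result with NAND gates keeps its size polynomial.
\end{proof}

The reduction is obtained by combining the last two lemmata.

\begin{proof}[Proof of Theorem~\ref{reduction_theorem}]
Let $S_k=\max_b b! \stirling{k}{b}$, so that $S_k \leqslant F_k \leqslant k S_k$.
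Assume that $N \geqslant 2$, and let $k$ be the least number with $S_k \geqslant 2^N$.
By~\eqref{fubini_step} and by the minimality of $k$,
\begin{equation*}
	F_k \leqslant (2k-1) F_{k-1} \leqslant (2k-1)(k-1) S_{k-1} < 2k^2 \cdot 2^N.
\end{equation*}
Since $k! \leqslant F_k$ and $2^N \leqslant S_k \leqslant k^k$, it follows that $k=\Theta(N/\log N)$.
Set $k_N=k+4$.
Four more applications of~\eqref{fubini_step} give $F_{k_N} \leqslant 2^N \cdot N^{O(1)}$.
By Lemmata~\ref{interpolation_lemma} and~\ref{encoding_lemma},
the satisfying assignments are counted in time $T(k_N) \cdot L^{O(1)}$.
\end{proof}

The consequences of a faster search for satisfying assignments are well known.

\begin{oldtheorem}[Williams~\cite{Williams2013,Williams2014}]\label{Williams_theorem}
Assume that, for every constant $c$,
the satisfiability of Boolean formulas with $N$ variables and of size $N^c$
can be decided in time $2^N/N^{\omega(1)}$.
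Then some language in NEXP has no formulas of polynomial size,
that is, NEXP is not contained in non-uniform $\mathrm{NC}^1$.
\end{oldtheorem}

The Strong Exponential Time Hypothesis~\cite{ImpagliazzoPaturi} asserts that there is no $\delta>0$
for which, for every $r$, the satisfiability of $r$-CNF formulas with $N$ variables
can be decided in time $O(2^{(1-\delta)N})$.

\begin{corollary}\label{optimality_corollary}
Let $T(k)$ be as in Theorem~\ref{reduction_theorem}.
\begin{enumerate}
\item If $T(k)=F_k/k^{\omega(1)}$, then NEXP is not contained in non-uniform $\mathrm{NC}^1$.
\item If $T(k)=k^{(1-\epsilon)k}$ for some $\epsilon \in (0,1)$,
then the Strong Exponential Time Hypothesis is false.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, formulas of size $N^c$ are handled in time
$2^N N^{O(1)}/k_N^{\omega(1)}=2^N/N^{\omega(1)}$, and Theorem~\ref{Williams_theorem} applies.
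In the second case, the bound $F_k \geqslant k! \geqslant (k/e)^k$
implies that $T(k) \leqslant F_k^{1-\epsilon/2}$ for all large $k$.
Hence, for every $r$, the satisfiability of $r$-CNF formulas
is decided in time $2^{(1-\epsilon/2)N} N^{O(1)}=O(2^{(1-\epsilon/3)N})$.
\end{proof}

\section{Conclusion}

The reliability of a directed network of treewidth $k$,
as well as the influence spread and the number of stable models of a normal program,
can be computed in time $F_k \cdot n^{O(1)}$.
The lower bound on the running time is conditional,
as it has to be unless one separates FP from \#P.
Subject to that, the dependence on $k$ for reliability is determined up to a polynomial factor.

In Table~\ref{tab:small_k}, the number of entries per separator
is compared to the number of reachability patterns stored by the direct method.
Such a pattern specifies the vertices reachable from the source,
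the vertices from which the target is reachable, and a preorder on the rest.

It is natural to ask whether the bound $2^{O(\sqrt{n} \log n)}$ for planar networks
can be lowered to $2^{O(\sqrt{n})}$.
The networks in the proof of Theorem~\ref{reduction_theorem} are far from planar.
Another question concerns the alternating signs.
They cause no difficulty in exact arithmetic,
but they may lead to a loss of precision in floating-point computations.
It would be useful to know how close to $F_k$ one can get without subtraction.

\begin{table}[h]
\caption{The number of table entries for a separator with $k$ vertices,
where $P_j$ is the number of preorders on $j$ points.}
\label{tab:small_k}
\begin{center}
\begin{tabular}{|c|r|r|}
\hline
 & \multicolumn{1}{c|}{\textbf{Layerings}} & \multicolumn{1}{c|}{Reachability patterns} \\
$k$ & \multicolumn{1}{c|}{$4F_k-1$} & \multicolumn{1}{c|}{$\sum_{j=0}^k \binom{k}{j} 2^{k-j} P_j$} \\
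\hline
1 & 3 & 3 \\
\hline
2 & 11 & 12 \\
\hline
3 & 51 & 73 \\
\hline
4 & 299 & 731 \\
\hline
5 & 2\,163 & 12\,084 \\
\hline
6 & 18\,731 & 319\,987 \\
\hline
7 & 189\,171 & 13\,170\,651 \\
\hline
8 & 2\,183\,339 & 822\,378\,266 \\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{AbboudHansenWilliamsWilliams} A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams,
	``Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made'',
	\emph{STOC 2016}, 375--388.

\bibitem{AmarilliBourhisMonetSenellart} A. Amarilli, P. Bourhis, M. Monet, P. Senellart,
	``Evaluating Datalog via tree automata and cycluits'',
	\emph{Theory of Computing Systems}, 63:7 (2019), 1620--1678.

\bibitem{ArnborgLagergrenSeese} S. Arnborg, J. Lagergren, D. Seese,
	``Easy problems for tree-decomposable graphs'',
	\emph{Journal of Algorithms}, 12:2 (1991), 308--340.

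\bibitem{Barthelemy} J.-P. Barth\'elemy,
	``An asymptotic equivalent for the number of total preorders on a finite set'',
	\emph{Discrete Mathematics}, 29:3 (1980), 311--313.

\bibitem{BaurStrassen} W. Baur, V. Strassen,
	``The complexity of partial derivatives'',
	\emph{Theoretical Computer Science}, 22:3 (1983), 317--330.

\bibitem{BodlaenderCyganKratschNederlof} H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof,
	``Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth'',
	\emph{Information and Computation}, 243 (2015), 86--111.

\bibitem{BorosHammer} E. Boros, P. L. Hammer,
	``Pseudo-Boolean optimization'',
	\emph{Discrete Applied Mathematics}, 123 (2002), 155--225.

\bibitem{Buzacott} J. A. Buzacott,
	``Node partition formula for directed graph reliability'',
	\emph{Networks}, 17 (1987).

\bibitem{CurticapeanLindzeyNederlof} R. Curticapean, N. Lindzey, J. Nederlof,
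	``A tight lower bound for counting Hamiltonian cycles via matrix rank'',
	\emph{SODA 2018}, 1080--1099.

\bibitem{Dechter} R. Dechter,
	``Bucket elimination: a unifying framework for reasoning'',
	\emph{Artificial Intelligence}, 113 (1999), 41--85.

\bibitem{ProbLog} L. De Raedt, A. Kimmig, H. Toivonen,
	``ProbLog: a probabilistic Prolog and its application in link discovery'',
	\emph{IJCAI 2007}.

\bibitem{EiterHecherKiesel} T. Eiter, M. Hecher, R. Kiesel,
	``Treewidth-aware cycle breaking for algebraic answer set counting'',
	\emph{KR 2021}.

\bibitem{FichteHecherMorakWoltran} J. K. Fichte, M. Hecher, M. Morak, S. Woltran,
	``Answer set solving with bounded treewidth revisited'',
	\emph{LPNMR 2017}.

\bibitem{GelfondLifschitz} M. Gelfond, V. Lifschitz,
	``The stable model semantics for logic programming'',
	\emph{ICLP/SLP 1988}, 1070--1080.

\bibitem{GoharshadyMohammadi} A. K. Goharshady, F. Mohammadi,
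	``An efficient algorithm for computing network reliability in small treewidth'',
	\emph{Reliability Engineering and System Safety}, 193 (2020).

\bibitem{Hecher} M. Hecher,
	``Treewidth-aware reductions of normal ASP to SAT --- is normal ASP harder than SAT after all?'',
	\emph{Artificial Intelligence}, 304 (2022), article 103651.

\bibitem{HecherKiesel} M. Hecher, R. Kiesel,
	``The impact of structure in answer set counting: fighting cycles and its limits'',
	\emph{KR 2023}.

\bibitem{ImpagliazzoPaturi} R. Impagliazzo, R. Paturi,
	``On the complexity of $k$-SAT'',
	\emph{Journal of Computer and System Sciences}, 62:2 (2001), 367--375.

\bibitem{KempeKleinbergTardos} D. Kempe, J. Kleinberg, \'E. Tardos,
	``Maximizing the spread of influence through a social network'',
	\emph{KDD 2003}, 137--146.

\bibitem{KleitmanRothschild} D. Kleitman, B. Rothschild,
	``The number of finite topologies'',
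	\emph{Proceedings of the AMS}, 25 (1970), 276--282.

\bibitem{LiptonTarjan} R. J. Lipton, R. E. Tarjan,
	``A separator theorem for planar graphs'',
	\emph{SIAM Journal on Applied Mathematics}, 36:2 (1979), 177--189.

\bibitem{LokshtanovMarxSaurabh} D. Lokshtanov, D. Marx, S. Saurabh,
	``Slightly superexponential parameterized problems'',
	\emph{SIAM Journal on Computing}, 47:3 (2018), 675--702.

\bibitem{MaeharaSuzukiIshihata} T. Maehara, H. Suzuki, M. Ishihata,
	``Exact computation of influence spread by binary decision diagrams'',
	\emph{WWW 2017}, 947--956.

\bibitem{MannensNederlof} I. Mannens, J. Nederlof,
	``A fine-grained classification of the complexity of evaluating the Tutte polynomial
	on integer points parameterized by treewidth and cutwidth'',
	\emph{ESA 2023}.

\bibitem{NakamuraNishino} K. Nakamura, M. Nishino,
	``Linear-time exact computation of influence spread on bounded-pathwidth graphs'',
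	preprint (2026).

\bibitem{PetrovOkhotin} S. Petrov, A. Okhotin,
	``A lower bound on the state complexity of transforming two-way nondeterministic finite automata
	to unambiguous finite automata'',
	CoRR abs/2412.06283 (2024).

\bibitem{Rota} G.-C. Rota,
	``On the foundations of combinatorial theory I. Theory of M\"obius functions'',
	\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 2 (1964), 340--368.

\bibitem{Schanuel} S. H. Schanuel,
	``Negative sets have Euler characteristic and dimension'',
	\emph{Category Theory}, Lecture Notes in Mathematics 1488 (1991), 379--385.

\bibitem{Valiant} L. G. Valiant,
	``The complexity of enumeration and reliability problems'',
	\emph{SIAM Journal on Computing}, 8:3 (1979), 410--421.

\bibitem{Wegener} I. Wegener,
	\emph{The Complexity of Boolean Functions},
	Wiley--Teubner, 1987.

\bibitem{Williams2013} R. Williams,
	``Improving exhaustive search implies superpolynomial lower bounds'',
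	\emph{SIAM Journal on Computing}, 42:3 (2013), 1218--1244.

\bibitem{Williams2014} R. Williams,
	``Nonuniform ACC circuit lower bounds'',
	\emph{Journal of the ACM}, 61:1 (2014), article 2.

\end{thebibliography}
\end{document}
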